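# The expansion threshold for linear-time decoding of Tanner codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a Tanner code on a bounded-degree bipartite graph with vertex expansion $\delta$ and inner distance $d_0$. We prove that it can be decoded from a linear number of adversarial errors in deterministic linear time whenever $\delta d_0>1$. This condition is known to be necessary, and its sufficiency was conjectured by Cheng, Ouyang, Shangguan and Shen. For Sipser–Spielman codes it lowers the required expansion from about $2/3$ to the optimal $1/2$, which was open even for polynomial time.

We also determine the optimal decoding radius for lossless expanders asymptotically. For binary codes, a linear-time decoder reaches a $1-O(1-\delta)$ fraction of half the worst-case distance. Finally, we show that $2/3$ is the first of infinitely many thresholds for linear programming decoding, which accumulate at $1/2$.

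## 1. Introduction

A *$(c,d,\alpha,\delta)$-expander* is a simple bipartite graph between a set $L$ of $n$ *variables*, each of degree $c$, and a set of *checks*, each of degree at most $d$, such that
$$|N(S)|\ge\delta c|S|\qquad\text{for all }S\subseteq L\text{ with }|S|\le\alpha n .$$
We assume $0<\delta<1$, put $\eta=1-\delta$, and write $i\sim v$ for an edge.

Let $\Sigma$ be a finite alphabet. Give each check $v$ an inner code $C_v\subseteq\Sigma^{N(v)}$ of minimum distance at least $d_0$. The *Tanner code* is
$$\mathcal C=\{y\in\Sigma^L:\ y|_{N(v)}\in C_v\text{ for every check }v\}.$$
The inner codes need not be linear or identical. Binary parity checks, with $d_0=2$, give the expander codes of Sipser and Spielman [SS]. The parameters $c,d,\alpha,\delta,d_0,|\Sigma|$ are constants. Time is measured on a RAM with the graph given by adjacency lists, as in [ZG].

If $\delta d_0>1$, then $\mathcal C$ has distance greater than $\alpha n$, because the set $S$ on which two codewords differ satisfies $|N(S)|\le c|S|/d_0$. At $\delta d_0=1$ the distance can be constant ([V1] for parity checks, [COSS, Proposition 4] in general).

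### 1.1 Previous results

**How much expansion does efficient decoding need?** The following conditions were known to suffice for correcting $\Omega(n)$ errors.

| Source | Inner code | Condition | Time |
|---|---|---|---|
| Sipser, Spielman [SS] | parity | $\delta>3/4$ | linear |
| Feldman et al. [FMSSW] | parity | $\delta>2/3+1/(3c)$ | polynomial |
| Viderman [V1] | parity | $\delta>2/3-1/(6c)$ | linear |
| Dowling, Gao [DG] | linear | $d_0=\Omega(c/\delta^2)$ | linear |
| Cheng, Ouyang, Shangguan, Shen [COSS] | binary linear | $\delta d_0>3$ | linear |
| Zhou, Guo [ZG] | binary linear | $\delta d_0>2$ or $\delta>d_0/(2d_0-1)$ | linear |

For parity checks and arbitrary $\delta>1/2$, Viderman [V1] corrected $n^{\Omega(1)}$ errors. He asked whether a constant fraction can be corrected in polynomial time, and suggested linear programming (LP) decoding as a candidate [V2]. Cheng, Ouyang, Shangguan and Shen conjectured that $\delta d_0>1$ always suffices in linear time [COSS, Conjecture 5].

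**How many errors can be corrected?** Put
$$r^*=\frac{d_0-1}{4\eta}.$$
No decoder, efficient or not, can guarantee radius $r\alpha n$ for all these codes if $r>r^*$. Indeed, for every $\delta'\in(\delta,1)$, Zhou and Guo [ZG, §5.3], extending Chen, Cheng, Li and Ouyang [CCLO], construct codes with expansion $\delta$ and distance at most $k\alpha n$. Here $k$ solves $k(1-(1-1/k)^{d_0})=\delta'd_0$, which implies $k\le (d_0-1)/(2(1-\delta'))$.

Known decoders miss $r^*$ by a constant factor even for lossless expanders, that is, as $\eta\to0$. For parity checks, [CCLO] approaches the following values of $r$:

- $\frac{\sqrt2-1}{2\eta}\approx0.83\,r^*$ for $\eta<\frac{3-2\sqrt2}{2}$;
- $\frac1{4\eta}-\frac12$ for $\frac{3-2\sqrt2}{2}\le\eta<\frac18$;
- $\frac3{16\eta}$ for $\frac18\le\eta<\frac14$.

For $d_0\ge3$ and $\eta\to0$, the radius of [ZG] is asymptotic to $\frac{d_0-1}{d_0}r^*$ for odd $d_0$ and to $\frac{d_0-2}{d_0-1}r^*$ for even $d_0$.

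### 1.2 New results

Suppose $\delta d_0>1$. Define
$$\Lambda=\frac{\delta(d_0-1)}{1-\delta}=1+\frac{\delta d_0-1}{\eta}>1,$$
and let $m\ge0$ be the least integer with $\Lambda^{m+1}>2$.

**Theorem 1 (the threshold).** Suppose $\delta d_0>1$. There is an integer $A$, depending only on $\delta$ and $d_0$, such that a deterministic algorithm corrects
$$\frac{\alpha n}{A^{m+1}d^{\,m}}$$
errors in $\mathcal C$ in time $O(n)$. The algorithm can also be run in $O(\log n)$ parallel rounds of constant-size messages along the edges. LP decoding corrects the same number of errors.

This proves the conjecture of [COSS], over every alphabet and without linearity. It also answers Viderman's question for LDPC codes, that is, for bounded check degree.

**Theorem 2 (the radius).** Let $\Sigma=\{0,1\}$ and $d_0\ge2$. Let $r\ge1$ be a constant such that
$$r<(1-4\eta)\,r^*,\qquad\text{or}\qquad d_0=2\ \text{ and }\ r<\frac1{4\eta}-\frac38 .$$
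Then a deterministic algorithm corrects $r\alpha n$ errors in $\mathcal C$ in time $O(n)$.

So for every $d_0$ the optimal linear-time radius is $(1-O(\eta))r^*\alpha n$. For parity checks, Theorem 2 improves on [CCLO] for all $\eta<1/6$.

The last theorem shows that the exponent $m$ is the right one for LP decoding.

**Theorem 3 (sharpness for LP decoding).** Let $d_0=2$ and $1/2<\delta<2/3$, and suppose $\Lambda^m\ne2$. There are $c,\alpha,C$, depending only on $\delta$, with the following property. For every large $d$ there are arbitrarily large $(c,d,\alpha,\delta)$-expanders whose parity-check code has rate at least $1/4$, and on which LP decoding fails for some pattern of at most $Cn/d^m$ errors.

Thus, as a function of $d$, the worst-case LP radius for parity checks has order $n$ for $\delta>2/3$. It has order $n/d$ for $2-\sqrt2<\delta<2/3$, and it loses one further factor of $d$ at each subsequent threshold $\delta=1/(1+2^{-1/j})$.

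### 1.3 Ideas and credit

Theorem 1 rests on a growth inequality. For a pseudocodeword, the mass of the $O(dk)$ largest coordinates is at least about $\Lambda$ times the mass of the $k$ largest. LP decoding needs a gain of more than $2$. For parity checks one step gives this only when $\delta>2/3$, but iterating makes any $\Lambda>1$ enough. The inequality is also stable, so a constant number of gradient steps halves the number of errors.

The enlargement of sets in its proof comes from [FMSSW, V1]. The iteration resembles the spread boosting of Guruswami, Lee and Razborov [GLR]. Burshtein [Bur] approximated the decoding LP in linear time, and Barman et al. [BLDR] solved it using projections onto local polytopes.

For Theorem 2 we show that the transmitted codeword is nearly constant on the classes produced by boundedly many rounds of colour refinement. The proof combines the subsampling idea of [CCLO] with a new inequality for distributions on the inner code. Enumerating words that are constant on a bounded partition also underlies the regularity-based decoders for spectral expanders [ST, JS].

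## 2. The growth inequality

In Sections 2 and 3 assume $\delta d_0>1$. Fix an integer $A$ so large that
$$b:=\eta+\frac1A<1,\qquad \lambda:=1+\frac{\delta d_0-1}{b}\quad\text{satisfy}\quad \kappa:=\lambda^{m+1}-2>0 .$$
This is possible because $\lambda\to\Lambda$ as $A\to\infty$. Put $K=\lfloor\alpha n\rfloor$ and $t_0=\alpha n/(A^{m+1}d^m)$.

For $u\in\mathbb R_{\ge0}^L$, write $u(S)=\sum_{i\in S}u_i$. Let $M(k)$ be the sum of the $k$ largest entries of $u$, or of all entries if $k\ge n$. Call $u$ *$\xi$-balanced* if there are numbers $u_{vi}$, one for each edge, such that
$$d_0u_{vi}\le\sum_{j\in N(v)}u_{vj}\quad\text{for all }i\sim v,\qquad\quad \sum_{i\sim v}(u_{vi}-u_i)^2\le c\,\xi^2. \tag{1}$$

**Lemma 4.** Let $u$ be $\xi$-balanced, and let $k\ge1$ be an integer with $Ak\le K$. Then
$$M(Adk)\ge\lambda M(k)-B_0\sqrt k\,\xi,\qquad\text{where }B_0=(d_0+\sqrt d)\sqrt{A/b}.$$

*Proof.* Start with the set $S$ of the $k$ largest coordinates. While some variable outside $S$ has more than $bc$ neighbours in $N(S)$, add it to $S$. Throughout this process,
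$$|N(S)|\le ck+(1-b)c(|S|-k).$$
As long as $|S|\le K$, expansion therefore gives $(b-\eta)|S|\le bk$, that is, $|S|\le bAk<K$. So the size never reaches $K$, and the process stops with $|S|\le bAk$.

For the final set $S$ put $w_j=|N(j)\cap N(S)|/c$. Then $w_j=1$ on $S$, $w_j\le b$ outside $S$, and $\sum_jw_j\le d|S|$.

For $v\in N(S)$, let $i(v)$ maximize $u_i$ over $i\in S\cap N(v)$. Applying expansion to the level sets of $u$ in $S$ gives
$$\sum_{v\in N(S)}u_{i(v)}=\int_0^\infty\bigl|N(\{i\in S:u_i>\tau\})\bigr|\,d\tau\ \ge\ \delta c\,u(S).$$
Now sum the first inequality of (1) over the edges $i(v)\sim v$ with $v\in N(S)$. The left side involves at most $c|S|$ distinct edges, and the right side at most $cd|S|$ distinct edges. Replace each $u_{vi}$ by $u_i$, bound the error by Cauchy–Schwarz, and divide by $c$. This gives
$$\delta d_0\,u(S)\le u(S)+\sum_{j\notin S}w_ju_j+(d_0+\sqrt d)\sqrt{|S|}\,\xi .$$
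Subtract $u(S)$, divide by $b$, and add $u(S)$ back:
$$\lambda u(S)\le u(S)+\sum_{j\notin S}\frac{w_j}{b}u_j+B_0\sqrt k\,\xi .$$
On the right, the coefficients of the entries of $u$ lie in $[0,1]$ and sum to at most $d|S|/b\le Adk$. These terms therefore contribute at most $M(Adk)$. Finally, $u(S)\ge M(k)$. ∎

Let $t\le t_0$ be a positive integer. Applying Lemma 4 with $k=(Ad)^jt$ for $j=0,\dots,m$ gives
$$\|u\|_1\ge(2+\kappa)M(t)-B\sqrt t\,\xi,\qquad B:=B_0\sum_{j=0}^m\lambda^{m-j}(Ad)^{j/2}. \tag{2}$$
This also holds trivially for $t=0$.

## 3. Proof of Theorem 1

### 3.1 Nearly feasible points of low cost are close to the codeword

Let $\Delta\subset\mathbb R^\Sigma$ be the probability simplex. Identify each symbol with the corresponding vertex of $\Delta$, so that words are points of $\Delta^L$. Let $P_v$ be the convex hull of $C_v$.

For $z\in\Delta^L$, let $p_v=(p_{vi})_{i\in N(v)}$ be the Euclidean projection of $z|_{N(v)}$ onto $P_v$. Given a received word $x$, define
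$$W(z)=\sum_i\bigl(1-z_i(x_i)\bigr),\qquad E(z)=\frac1{2c}\sum_v\bigl\|z|_{N(v)}-p_v\bigr\|_2^2 .$$
*LP decoding* minimizes $W(z)$ subject to $z|_{N(v)}\in P_v$ for all $v$, that is, subject to $E(z)=0$. For parity checks this is the decoder of [FWK].

**Lemma 5.** Let $y\in\mathcal C$ differ from $x$ in exactly $t\le t_0$ positions. For $z\in\Delta^L$ put $u_i=1-z_i(y_i)$. Then
$$\kappa\|u\|_1\le(2+\kappa)\bigl(W(z)-t\bigr)+2B\sqrt{2tE(z)} .$$

*Proof.* Put $u_{vi}=1-p_{vi}(y_i)$. The point $p_v$ is the mean of a random word $w\in C_v$, and $u_{vi}=\Pr[w_i\ne y_i]$. Since $C_v$ has distance at least $d_0$,
$$\sum_{j\in N(v)}u_{vj}\ge d_0\Pr[w\ne y|_{N(v)}]\ge d_0u_{vi}.$$
So $u$ is $\xi$-balanced with $\xi^2=2E(z)$.

Let $F$ be the set of errors. For $i\notin F$ we have $1-z_i(x_i)=u_i$. For $i\in F$ we have $1-z_i(x_i)\ge z_i(y_i)=1-u_i$. Hence
$$W(z)\ge t+\|u\|_1-2u(F)\ge t+\|u\|_1-2M(t).$$
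Multiply by $2+\kappa$ and use (2) to eliminate $M(t)$. ∎

The codeword $y$ is feasible for the LP and has cost $t$. By Lemma 5, every feasible $z$ of cost at most $t$ has $u=0$, so it equals $y$. This proves the assertion about LP decoding.

### 3.2 The decoder

Fix $\theta$, the reciprocal of a positive integer, so small that
$$(2+\kappa)\theta+4B\sqrt\theta\le\kappa/4. \tag{3}$$

> **One phase, on input $x$.** Set $z=x$. Repeat the following two steps $T=\theta^{-2}$ times.
>
> 1. Each check $v$ computes the projection $p_v$ of $z|_{N(v)}$ onto $P_v$.
> 2. Each variable $i$ computes $\bar p_i=\frac1c\sum_{v\in N(i)}p_{vi}$ and replaces $z_i$ by the projection of $\bar p_i+\theta x_i$ onto $\Delta$.
>
> Then replace each $x_i$ by a symbol $a$ that maximizes $z_i(a)$.

The decoder repeats phases until all checks are satisfied.

**Lemma 6.** If $x$ differs from $y\in\mathcal C$ in $t\le t_0$ positions, then after one phase it differs from $y$ in at most $t/2$ positions.

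*Proof.* Let $\Phi=E+\theta W$. Half the squared distance to a closed convex set is a convex function. Its gradient is the identity minus the projection, which is 1-Lipschitz. Every variable lies in $c$ checks, so $\nabla\Phi(z)_i=z_i-\bar p_i-\theta x_i$. For the same reason, the function
$$G_z(w)=\Phi(z)+\langle\nabla\Phi(z),w-z\rangle+\tfrac12\|w-z\|_2^2$$
satisfies $\Phi(w)\le G_z(w)\le\Phi(w)+\frac12\|w-z\|_2^2$.

An iteration replaces $z$ by the projection $z^+$ of $z-\nabla\Phi(z)$ onto $\Delta^L$. This is the minimizer of $G_z$ on $\Delta^L$. We use the standard analysis of projected gradient descent (see [BT]). Since $G_z$ is 1-strongly convex, every $w\in\Delta^L$ satisfies
$$\Phi(z^+)\le G_z(w)-\tfrac12\|w-z^+\|_2^2\le\Phi(w)+\tfrac12\|w-z\|_2^2-\tfrac12\|w-z^+\|_2^2 .$$
Taking $w=z$ shows that $\Phi$ never increases. Now take $w=y$ and sum over the $T$ iterations. Since $\Phi(y)=\theta t$ and $\|x-y\|_2^2=2t$, the final iterate satisfies
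$$\Phi(z)\le\theta t+t/T=\theta(1+\theta)t .$$
Hence $W(z)\le(1+\theta)t$ and $E(z)\le2\theta t$. Lemma 5 and (3) give $\|u\|_1\le t/4$. Rounding can be wrong at $i$ only if $u_i\ge1/2$, which holds at no more than $t/2$ positions. ∎

So the decoder reaches $y$ within $O(\log n)$ phases. It cannot stop earlier at another codeword, because the distance of $\mathcal C$ exceeds $\alpha n\ge t_0$.

### 3.3 Running time

A phase has a constant number of iterations and starts from a word. Every number it computes is therefore a rational from a finite set that depends only on the constant parameters. Each local operation can be done exactly in constant time. This proves the parallel bound.

For the sequential bound, we show that a phase starting with $t\ge1$ errors takes time $O(t)$. Call a variable $i$ *active* if $z_i\ne x_i$.

Put $\epsilon_i=1-\bar p_i(x_i)$. If $\epsilon_i\le\theta/2$, then the coordinate $x_i$ of $\bar p_i+\theta x_i$ exceeds every other coordinate by at least $1$. Its projection onto $\Delta$ is then $x_i$, so $i$ is inactive after this iteration.

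By convexity, $\sum_i\|\bar p_i-z_i\|_2^2\le2E(z)$. Also $\Phi(z)\le\Phi(x)=E(x)\le\frac12\|x-y\|_2^2=t$. Therefore
$$\sum_i\epsilon_i^2\le2W(z)+4E(z)\le4\Phi(z)/\theta\le4t/\theta .$$
So at most $16t/\theta^3$ variables are active at any time.

A check that is satisfied by $x$ and has no active neighbour has $p_v=x|_{N(v)}$. A variable all of whose checks are of this kind stays inactive. An iteration therefore only needs to process the at most $ct$ violated checks, the checks adjacent to active variables, and the neighbours of these checks. With lists of the active variables and violated checks, this takes time $O(t)$. Rounding and updating the lists also take time $O(t)$.

The first list of violated checks is built in time $O(n)$. By Lemma 6, the costs of the phases are bounded by a geometric series with sum $O(n)$. This proves Theorem 1. ∎

For fixed $\delta$ and $d_0$, one can take $1/\theta=O(d^{m+1})$. Correcting $t$ errors then uses only $c\,t\cdot\mathrm{poly}(d)$ local projections.

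## 4. Proof of Theorem 2

Put $h=d_0-1\ge1$, and define
$$(H,\Gamma_1,\Gamma_2)=\begin{cases}(1,\ 2r+\frac34,\ 2r+\frac34)&\text{if }h=1,\\[2pt](3h,\ 2r+h,\ 2r+3h)&\text{if }h\ge2.\end{cases}$$
The hypothesis of Theorem 2 gives
$$\eta(\Gamma_1+\Gamma_2)<h. \tag{4}$$
It also forces $\eta<1/4$, so Theorem 1 applies.

### 4.1 Expansion bounds the number of collisions

For $p\in[0,1]^L$ and $a>0$, define the truncated collision count
$$Q_a(p)=\sum_{i\sim v}p_i\,\min\Bigl(a,\sum_{j\in N(v)\setminus\{i\}}p_j\Bigr).$$

**Lemma 7.** For every $r\ge1$ and every $p\in[0,1]^L$ with $\|p\|_1\le r\alpha n$,
$$Q_a(p)\le(2r+a)\,c\,\bigl(\eta\|p\|_1+2r\sqrt n\bigr).$$
If $a=1$, the factor $2r+a$ can be replaced by $2r+\frac34$.

*Proof.* Form a random set $S$ by including each $i$ independently with probability $p_i/r$. For an edge $i\sim v$, let $X_{iv}=|S\cap N(v)\setminus\{i\}|$. Then
$$c|S|-|N(S)|=\sum_{i\sim v}\mathbf 1[i\in S]\,\frac{X_{iv}}{1+X_{iv}}, \tag{5}$$
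because a check with $k\ge1$ neighbours in $S$ contributes $k-1$ to each side.

Expansion gives $|N(S)|\ge\delta c\min(|S|,\lfloor\alpha n\rfloor)$. So the left side of (5) is at most $\eta c|S|+c(|S|-\lfloor\alpha n\rfloor)_+$. Since $\mathbb E|S|\le\alpha n$ and $\operatorname{Var}|S|\le n$, its expectation is at most $\eta c\|p\|_1/r+2c\sqrt n$.

For the right side, put $\psi(\mu)=\int_0^1(1-e^{-\mu s})\,ds$. This function is increasing and concave, with $\psi(0)=0$. Writing $\sigma=\sum_{j\in N(v)\setminus\{i\}}p_j$, we have
$$\mathbb E\frac{X_{iv}}{1+X_{iv}}=1-\int_0^1\mathbb E(1-s)^{X_{iv}}\,ds\ \ge\ \psi(\sigma/r)\ \ge\ \frac{\psi(a/r)}{a}\min(a,\sigma).$$
The variable $X_{iv}$ is independent of the event $i\in S$. Taking expectations in (5) gives
$$Q_a(p)\le\frac{a}{\psi(a/r)}\,c\,\bigl(\eta\|p\|_1+2r\sqrt n\bigr).$$

The inequality $\mu/\psi(\mu)\le2+\mu$ is equivalent to $\tanh(\mu/2)\le\mu/2$, and it gives the first claim. For $0<\mu\le1$, the alternating series for $\psi$ gives
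$$\Bigl(2+\frac{3\mu}4\Bigr)\frac{\psi(\mu)}\mu\ge\Bigl(2+\frac{3\mu}4\Bigr)\Bigl(\frac12-\frac\mu6+\frac{\mu^2}{24}-\frac{\mu^3}{120}\Bigr)=1+\frac{\mu-\mu^2}{24}+\frac{7\mu^3-3\mu^4}{480}\ge1 .$$
Taking $\mu=1/r$ gives the second claim. ∎

**Corollary 8.** For large $n$, the distance of $\mathcal C$ exceeds $2r\alpha n$.

*Proof.* Suppose two codewords differ on a set $S$ with $|S|\le2r\alpha n$. Every check that meets $S$ meets it at least $h+1$ times, so $Q_h(\mathbf 1_S)=ch|S|$. Lemma 7, with $2r$ in place of $r$, gives $(h-\eta(4r+h))|S|=O(\sqrt n)$. The coefficient is positive by (4). So $|S|\le\alpha n$ for large $n$, and hence $S$ is empty. ∎

As usual, Theorem 2 is understood for all sufficiently large $n$.

### 4.2 Uncertainty about an inner codeword forces collisions

**Lemma 9.** Let $f$ be a random subset of a finite set. Suppose any two distinct values of $f$ have symmetric difference of size at least $d_0$. Put $q_i=\Pr[i\in f]$ and $s=\sum_iq_i$. Let $\tau$ be uniform on $[0,1]$ and independent of $f$, and let $g=\{i\in f:2q_i\le\tau\}$. Then
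$$\sum_iq_i\min(h,s-q_i)+\mathbb E\bigl[\,|g|\min(H,|g|-1)\bigr]\ \ge\ h\sum_iq_i(1-q_i). \tag{6}$$

*Proof.* Both terms on the left are nonnegative. If $s\ge h$, the first term suffices, because $\min(h,s-q_i)\ge h-q_i\ge h(1-q_i)$. So assume $s<h$. The first term then equals
$$Q:=\sum_{i\ne j}q_iq_j=s^2-\sum_iq_i^2 .$$

*Case $h=1$.* Since $\mathbb E|f|=s<1$, the empty set is a value of $f$. Every other value has at least two elements, so $2q_i\le s$ for all $i$. When $\tau\ge s$ we therefore have $g=f$ and $|g|\min(1,|g|-1)=|f|$. So the second term is at least $(1-s)s$. Adding $Q$ gives $s-\sum_iq_i^2$, as required.

*Case $h\ge2$.* Let $f'$ be an independent copy of $f$, and let $D=|f\triangle f'|$. For $i\ne j$ put $\pi=\Pr[i,j\in f]\le\min(q_i,q_j)$. Then
$$\begin{aligned}\tfrac12\Pr[i,j\in f\triangle f']&=\pi(1-q_i-q_j+\pi)+(q_i-\pi)(q_j-\pi)\\&=q_iq_j+\pi(1-2q_i-2q_j+2\pi)\\&\le q_iq_j+\pi\bigl(1-2\max(q_i,q_j)\bigr)\\&\le q_iq_j+\Pr[i,j\in g].\end{aligned}$$
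Sum over ordered pairs, and use $\mathbb ED=2\sum_iq_i(1-q_i)$:
$$Q+\mathbb E\bigl[|g|(|g|-1)\bigr]\ge\tfrac12\mathbb E[D(D-1)]=h\sum_iq_i(1-q_i)+\tfrac12\mathbb E[D(D-d_0)]. \tag{7}$$

We show that the last term pays for the truncation at $H=3h$. Define $\varphi(x)=x(x-d_0)$ for $x\ge d_0$, and $\varphi(x)=0$ for $x<d_0$. This function is convex and nondecreasing on $\mathbb R$. Since $D=0$ or $D\ge d_0$, we have $D(D-d_0)=\varphi(D)$.

Put $k=|f|$ and $k'=|f'|$. Then $\varphi(D)\ge\varphi(|k-k'|)=\varphi(k-k')+\varphi(k'-k)$. By symmetry, Jensen's inequality and $\mathbb Ek'<h$,
$$\tfrac12\mathbb E\varphi(D)\ge\mathbb E\varphi(k-k')\ge\mathbb E\varphi(k-h).$$
For $k>3h+1$ we have $\varphi(k-h)=(k-h)(k-2h-1)\ge k(k-1-3h)$. Since $|g|\le k$, it follows that
$$\tfrac12\mathbb E[D(D-d_0)]\ge\mathbb E\bigl[|g|\,(|g|-1-3h)_+\bigr].$$
Substituting this into (7) gives (6). ∎

### 4.3 Colour refinement nearly determines the codeword

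Fix an ordering of the neighbours of every vertex. Given the received word $x$, define colours as follows.

- Initially, a variable $i$ has colour $\chi_0(i)=x_i$.
- The colour $\chi_\ell(v)$ of a check consists of its code $C_v\subseteq\{0,1\}^{\deg v}$ and the ordered list of the colours $\chi_\ell(i)$ of its neighbours.
- The colour $\chi_\ell(i,v)$ of an edge consists of $\chi_\ell(v)$ and the position of $i$ in $N(v)$.
- The colour $\chi_{\ell+1}(i)$ is the ordered list of the colours $\chi_\ell(i,v)$ of the $c$ edges at $i$.

Each colouring of the variables refines the previous one. For fixed $\ell$ the number of possible colours is bounded, and $\chi_\ell$ can be computed in time $O(n)$.

**Proposition 10.** For every $\gamma>0$ there is a constant $J$ such that the following holds for large $n$. If $y\in\mathcal C$ is within distance $r\alpha n$ of $x$, then some word $\hat x$ that is constant on the classes of $\chi_J$ is within distance $\gamma n$ of $y$.

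*Proof.* **Choosing a round.** Let $Y_\ell(i)$ be the average of $y$ over the $\chi_\ell$-class of $i$. Let $Z_\ell(i,v)$ be the average of $y_{i'}$ over the edges $i'\sim v'$ that have the same $\chi_\ell$-colour as $i\sim v$.

Choose a uniformly random edge $i\sim v$ by choosing $i$ and, independently, the position $a\in\{1,\dots,c\}$ of $v$ in $N(i)$. The data
$$\chi_\ell(i),\qquad\chi_\ell(i,v),\qquad(\chi_{\ell+1}(i),a)$$
define successively finer partitions of the edges. The corresponding conditional expectations of $y_i$ are $Y_\ell$, $Z_\ell$ and $Y_{\ell+1}$. Hence
$$\mathbb E(Z_\ell-Y_\ell)^2=\mathbb EZ_\ell^2-\mathbb EY_\ell^2\le\mathbb EY_{\ell+1}^2-\mathbb EY_\ell^2 .$$
The right sides sum to at most $1$. So for some $\ell<J$, Cauchy–Schwarz gives
$$\sum_{i\sim v}|Z_\ell(i,v)-Y_\ell(i)|\le cn/\sqrt J. \tag{8}$$

Fix this $\ell$. On each class of $\chi_\ell$, let $\hat x$ take a majority value of $y$. Then $\hat x$ is also constant on the classes of $\chi_J$. Put $F=\{i:\hat x_i\ne y_i\}$ and $t=|F|$. The word $x$ is itself constant on these classes, so $t\le r\alpha n$.

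Let $z_i\le1/2$ be the density of $F$ in the $\chi_\ell$-class of $i$. For $\tau$ uniform on $[0,1]$, put
$$F_\tau=\{i\in F:2z_i\le\tau\},\qquad t'=\mathbb E_\tau|F_\tau|,\qquad V=\sum_iz_i(1-z_i).$$
Summing class by class gives $t=\sum_iz_i$ and $t'=\sum_iz_i(1-2z_i)$. Thus
$$t+t'=2V,\qquad0\le t'\le t. \tag{9}$$

**A lower bound on collisions.** Fix a check $v$. Choose $v'$ uniformly among the checks of the same $\chi_\ell$-colour. Let $f$ be the set $F\cap N(v')$, transported to $N(v)$ by matching positions.

All these checks have the same inner code and see the same restriction of $\hat x$. So distinct values of $f$ differ in at least $d_0$ places, and Lemma 9 applies. The marginals $q_{vi}=\Pr[i\in f]$ satisfy
$$|q_{vi}-z_i|=|Z_\ell(i,v)-Y_\ell(i)| .$$

Replace each $q_{vi}$ by $z_i$ throughout (6), including in $s$ and in the definition of $g$, while keeping the law of $f$ fixed. The two sums are Lipschitz in the marginals, and $g$ changes with probability at most $2\sum_i|q_{vi}-z_i|$. So the total error is at most $C\sum_{i\in N(v)}|q_{vi}-z_i|$, where $C$ depends only on $d$ and $d_0$.

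Checks of the same colour see the same restriction of $z$. So after the replacement, $g$ corresponds to $F_\tau\cap N(v')$. Summing over all $v$ and using (8), we obtain
$$chV\le Q_h(z)+\mathbb E_\tau Q_H(\mathbf 1_{F_\tau})+Ccn/\sqrt J .$$

**An upper bound on collisions.** Both $z$ and $\mathbf 1_{F_\tau}$ have $\ell_1$-norm at most $t\le r\alpha n$. Lemma 7 therefore gives
$$hV\le\eta(\Gamma_1t+\Gamma_2t')+Cn/\sqrt J+O(\sqrt n).$$
By (9) and $\Gamma_1\le\Gamma_2$, we have $\Gamma_1t+\Gamma_2t'\le(\Gamma_1+\Gamma_2)V$. Using (4) and $t\le2V$, we conclude that
$$t\le\frac{2Cn/\sqrt J+O(\sqrt n)}{h-\eta(\Gamma_1+\Gamma_2)} .$$
For a large constant $J$ and all large $n$, this is at most $\gamma n$. ∎

### 4.4 The decoder

Apply Proposition 10 with $\gamma=\alpha/(A^{m+1}d^m)$. Compute $\chi_J$, and enumerate the boundedly many words that are constant on its classes. Run the decoder of Theorem 1 on each of them, aborting any run that exceeds its linear time bound. Output a result that is a codeword within distance $r\alpha n$ of $x$.

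By Proposition 10, one run finds the transmitted codeword. By Corollary 8, no other codeword passes the final test. The total time is $O(n)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Here $\Lambda=\delta/(1-\delta)$, $m\ge1$ and $\Lambda^m<2$. Choose integers $a>b\ge1$, and put $c=a+b$, so that
$$(a/b)^m<2,\qquad\delta c<a-1 .$$
To do so, take $a/c$ slightly larger than $\delta$ and scale up.

We use a standard fact about random regular graphs [RU, Chapter 8]. Since $\delta c<a-1$, there is $\alpha_0>0$ such that for all large even $N$ there is a simple bipartite graph with the following properties. It has $N$ variables of degree $a$ and checks of degree $2a$, and every set $S$ of at most $\alpha_0N$ variables has at least $\delta c|S|$ neighbours.

**The graph.** Let $d\ge2a$ be large, put $D=d-1$, and let $t$ be a large multiple of $2b^m$. We build layers of variables $L_0,\dots,L_m$.

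1. Let $|L_0|=t$. Put a $2b$-regular graph on $L_0$, and turn each of its edges into a check of degree two.
2. For $j=0,\dots,m-1$, give each variable of $L_j$ its own $a_j$ new checks, where $a_0=a-b$ and $a_j=a$ for $j\ge1$. Split all these checks into groups of $b$. For each group, create $D$ new variables adjacent to every check in the group. The new variables form $L_{j+1}$.
3. Attach to $L_m$ a graph as in the fact above, using new checks.

Then $|L_{j+1}|=(a_jD/b)|L_j|$. Every variable has degree $c$, and every check has degree at most $d$. For large $d$ we have $|L_m|\ge n/2$, and there are at most $n/2+O(n/d)\le3n/4$ checks. So the rate is at least $1/4$.

**Expansion.** Put $\alpha=\alpha_0/2$, and let $|S|\le\alpha n$.

- The set $S\cap L_0$ has at least $b|S\cap L_0|$ neighbours from step 1, and $(a-b)|S\cap L_0|$ checks of its own from step 2.
- For $0<j<m$, the set $S\cap L_j$ has $a|S\cap L_j|$ checks of its own.
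- The set $S\cap L_m$ has at least $\delta c|S\cap L_m|$ neighbours from step 3.

These families of checks are disjoint, and $a>\delta c$. Hence $|N(S)|\ge\delta c|S|$.

**Failure of LP decoding.** Transmit the zero word and flip the bits of $L_0$. The number of errors is $t\le bn/D^m=O(n/d^m)$. Let $z$ give the symbol $1$ probability $D^{-j}$ on $L_j$.

This point is feasible. A check from step 1 or step 3 has even degree and sees equal values, so it sees a mixture of the all-zero and all-one words. A check from step 2 sees the value $w=D^{-j}$ on its owner and $w/D$ on each of its $D$ other neighbours. This is the mean of the following random even-weight word: with probability $w$, put ones on the owner and on one uniformly chosen other neighbour, and otherwise take the zero word.

The cost of $z$ is
$$W(z)=\sum_{j=1}^mD^{-j}|L_j|=t\,\frac{a-b}{b}\sum_{j=0}^{m-1}\Bigl(\frac ab\Bigr)^j=t\Bigl(\Bigl(\frac ab\Bigr)^m-1\Bigr)<t .$$
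The transmitted word has cost $t$, so it is not an LP optimum. ∎

## 6. What remains open

Theorem 3 concerns only LP decoding. We do not know whether, for parity checks and $\delta<2/3$, the radius of every efficient decoder must deteriorate with the check degree. Theorem 2 leaves a relative gap of $O(\eta)$ to half the distance. The constant in its running time is also very large, because of the enumeration over colour classes.
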